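\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\FC}{\mathfrak{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\ov}{\overline}
\newcommand{\To}{\Rrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
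\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The sharp Elementary Equivalence Theorem]{The sharp form of the Elementary Equivalence Theorem for PAC structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the sortedness assumption from the Elementary Equivalence Theorem for PAC substructures of a stable structure, and we turn the theorem into an equivalence at every level of quantifier complexity. The remaining assumption, that PAC is a first order property, is not needed for $\exists\forall$-sentences. It cannot be omitted for $\exists\forall\exists$-sentences, even in a strongly minimal theory.
\end{abstract}
\maketitle

\section{Introduction}
The theory of a pseudo-algebraically closed (PAC) field is governed by its absolute Galois group. This is the content of the Elementary Equivalence Theorem of Jarden and Kiehne (\cite{JK}, Theorem 20.3.3 in \cite{FJ}). Cherlin, van den Dries and Macintyre \cite{CDM} made it into a necessary and sufficient criterion, by attaching to a profinite group a first order structure called its \emph{complete system}. PAC substructures of strongly minimal and of stable structures were introduced by Hrushovski \cite{Hr2} and by Pillay and Polkowska \cite{PP}. We use the definition of Hoffmann \cite{H1}, which involves no saturation.

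Dobrowolski, Hoffmann and Lee \cite{DHL} extended the Elementary Equivalence Theorem to this setting. They consider two PAC structures whose absolute Galois groups are isomorphic over the Galois group of a common base. If the structures are sufficiently saturated, then they are elementarily equivalent (Proposition 3.6 in \cite{DHL}). For arbitrary PAC structures, Theorem 5.11 in \cite{DHL} reaches this conclusion under two assumptions:
\begin{itemize}
\item[(S)] the isomorphism is \emph{sorted}, or at least weakly sorted, which is a condition on the sorts containing primitive elements of finite Galois extensions;
\item[(FO)] PAC is a first order property, that is, the PAC substructures of models of the ambient theory form an elementary class.
\end{itemize}
For bounded structures (S) can be omitted, and Question 3.10 in \cite{DHL} asks whether this is so in general. Hoffmann and Lee \cite{HL} later refined the theorem in the style of \cite{CDM}. Their invariant is a \emph{sorted} complete system, which records the sorts along with the group (see also \cite{Lee}).

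The natural statement to hope for is the theorem with neither (S) nor (FO). We show that it is false, and we find the exact quantifier complexity up to which it is true. Let $E$ and $F$ be PAC structures, both regular over $k$, and let $S(E)$, $S(F)$, $S(k)$ be the ordinary, unsorted complete systems of the absolute Galois groups.
\begin{itemize}
\item With no further assumption, $E$ and $F$ satisfy the same $\exists\forall$-sentences over $k$ if and only if $S(E)$ and $S(F)$ satisfy the same existential sentences over $S(k)$ (Theorem \ref{thm:main}).
\item Suppose that all models of the theory of $E$ are PAC. This follows from (FO), and concerns only one of the two structures. Then, for every $n$, the $\Sigma_{n+1}$-theories of $E$ and $F$ over $k$ agree if and only if the $\Sigma_n$-theories of $S(E)$ and $S(F)$ over $S(k)$ agree (Theorem \ref{thm:main} again). In particular (S) can always be omitted, which answers the above question (Corollary \ref{cor:eets}).
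\item There is a strongly minimal theory in a finite language with $2^{\aleph_0}$ PAC structures whose absolute Galois groups are isomorphic over a common base and whose $\exists\forall\exists$-theories are pairwise distinct (Theorem \ref{thm:counter}).
\end{itemize}

The positive results rest on a finite version of the Embedding Lemma of \cite{DHL}, valid in every PAC structure. It implies that, apart from a trivial case, a single sort contains primitive elements of all finite Galois extensions. Consequently the unsorted complete system commutes with ultrapowers.

Section \ref{sec:prelim} collects definitions and standard facts. Section \ref{sec:sat} contains the Embedding Lemma and treats saturated structures. Primitive elements and ultrapowers are studied in Section \ref{sec:prim}. The main theorem is proved in Section \ref{sec:main}, and the counterexample is constructed in Section \ref{sec:counter}.

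As in \cite{DHL}, $T_0$ is a complete stable theory and $T=(T_0^{\eq})^m$ is the Morleyisation of $T_0^{\eq}$, in a language $\CL$. Thus $T$ eliminates quantifiers and imaginaries. We work in a monster model $\FC\models T$. The letters $A,E,F,K,k$ denote small definably closed substructures of $\FC$, and $\ov A:=\acl(A)$. Types, closures and elementary maps between subsets of $\FC$ are meant in the sense of $\FC$. Satisfaction in $E$, saturation of $E$, and the relations $E\equiv_k F$ and $E\preceq F$ refer to the $\CL$-structures $E$ and $F$ themselves.

\section{PAC substructures and complete systems}\label{sec:prelim}
The \emph{absolute Galois group} $\CG(A)$ is the profinite group of elementary permutations of $\ov A$ fixing $A$ pointwise. An extension $A\subseteq E$ is \emph{regular} if $E\cap\ov A=A$. Regularity is transitive. For the following, see \cite{Po}, Section 2 in \cite{H2} and Proposition 4.3 in \cite{DHL}.

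\begin{fact}\label{fact:galois}
\begin{enumerate}
\item The Galois correspondence holds between closed subgroups of $\CG(A)$ and definably closed sets between $A$ and $\ov A$. In particular, a subgroup whose fixed set is $A$ is dense. Every open subgroup is the stabilizer of an element of $\ov A$.
\item For a possibly infinite tuple $b$ and $E=\dcl(A,b)$, the following are equivalent: $E$ is regular over $A$; the restriction $\res:\CG(E)\to\CG(A)$ is onto; $\tp(b/A)\vdash\tp(b/\ov A)$; $\tp(b/A)$ is stationary.
\item Let $X,Y\supseteq\ov A$ be independent over $\ov A$. If elementary permutations of $X$ and of $Y$ restrict to the same permutation of $\ov A$, then their union is elementary.
\end{enumerate}
\end{fact}

\begin{definition}
\begin{enumerate}
\item $F$ is \emph{PAC} if it is existentially closed in each of its regular extensions. Equivalently, every stationary type over $F$ is finitely satisfiable in $F$.
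\item $F$ is \emph{elementarily PAC} if every small substructure of $\FC$ elementarily equivalent to $F$ is PAC.
\end{enumerate}
\end{definition}

By quantifier elimination, a small model of the theory of $F$ embeds into $\FC$, uniquely up to $\aut(\FC)$, and its image is definably closed. Under (FO), all PAC structures are elementarily PAC.

In any language, let $\Sigma_0=\Pi_0$ be the set of quantifier-free formulas. Let $\Sigma_{n+1}$ be the closure of $\Pi_n$ under $\wedge,\vee,\exists$, and let $\Pi_{n+1}$ be the closure of $\Sigma_n$ under $\wedge,\vee,\forall$. Every $\Sigma_{n+1}$-formula is equivalent to a finite disjunction of formulas $\exists y\,\psi$ with $y$ a tuple and $\psi\in\Pi_n$, even if empty sorts are allowed. For structures $\CA$ and $\CB$ with a common subset $P$, we write
$$\CA\To_n\CB\quad\text{over }P$$
if every $\Sigma_n$-sentence with parameters from $P$ which holds in $\CA$ holds in $\CB$.

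\begin{remark}\label{rem:blocks}
Let $n\geqslant1$, and work over $P$.
\begin{enumerate}
\item If for every finite tuple $a$ in $\CA$ there is $b$ in $\CB$ with $(\CB,b)\To_{n-1}(\CA,a)$, then $\CA\To_n\CB$.
\item If $\CA\To_n\CB$, $\CB$ is $\kappa$-saturated and $|P|<\kappa$, then for every tuple $a$ in $\CA$ of length less than $\kappa$ there is $b$ in $\CB$ with $(\CB,b)\To_{n-1}(\CA,a)$.
\end{enumerate}
Indeed, $(\CB,b)\To_{n-1}(\CA,a)$ says that $b$ satisfies the $\Pi_{n-1}$-type of $a$, and $\CA\To_n\CB$ says that all such types are finitely satisfiable in $\CB$.
\end{remark}

\begin{lemma}\label{lem:basic}
Let $A\subseteq E\cap F$, with $E$ regular over $A$.
\begin{enumerate}
\item If $F$ is PAC, then every stationary type over $A$ is finitely satisfiable in $F$. Hence $E\To_1F$ over $A$.
\item If $F\To_1E$ over $A$, then $F$ is regular over $A$. In particular, elementary extensions are regular.
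\end{enumerate}
\end{lemma}

\begin{proof}
(1) The non-forking extension to $F$ of a stationary type is stationary, and tuples from $E$ have stationary types over $A$.

(2) Let $t\in F\cap\ov A$. A quantifier-free formula isolating $\tp(t/A)$ has a solution in $F$, hence in $E\cap\ov A=A$. So $t\in A$. For the last assertion take $E=A$.
\end{proof}

We recall the \emph{complete system} $S(G)$ of a profinite group $G$ (\cite{CDM}, \cite{Ch1}). For $m\geqslant1$, its $m$-th sort is the set of cosets $gN$ of open normal subgroups $N$ of index at most $m$. The sorts are taken as disjoint copies, and have nothing to do with the sorts of $T$. The language consists of the relations
\begin{align*}
gN\leqslant hN'&\iff N\subseteq N',\\
C(gN,hN')&\iff gN\subseteq hN',\\
P(g_1N_1,g_2N_2,g_3N_3)&\iff N_1=N_2=N_3\text{ and }g_1g_2N_1=g_3N_1.
\end{align*}

\begin{fact}[\cite{CDM}, \cite{Ch1}]\label{fact:dual}
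Taking preimages under a continuous epimorphism $G\to H$ gives an embedding $S(H)\to S(G)$. Every embedding $S(H)\to S(G)$ arises in this way from a unique continuous epimorphism.
\end{fact}

We write $S(E)$ for $S(\CG(E))$. If $k\subseteq E$ is regular, we use the restriction map to regard $S(k)$ as a substructure of $S(E)$. By Fact \ref{fact:galois}(1), $|S(k)|\leqslant|k|+|T|$.

\section{The case of saturated PAC structures}\label{sec:sat}
Part (2) of the next lemma is a form of Lemma 3.3 in \cite{DHL}. The structure $D$ in the proof comes from there, and originally from \cite{JK}. What we add is part (1), which needs no saturation. All maps between subsets of $\FC$ preserve sorts.

\begin{lemma}[Embedding Lemma]\label{lem:emb}
Assume that
\begin{itemize}
\item $F$ is PAC, $A\subseteq F$, and $X\supseteq\ov A$ is a small set,
\item $G:=\CG(F)$ acts on $X$ by elementary permutations $x\mapsto\sigma*x$, with open stabilizers,
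\item $\sigma*x=\sigma(x)$ for all $\sigma\in G$ and $x\in\ov A$.
\end{itemize}
\begin{enumerate}
\item Let $c$ enumerate a finite $G$-invariant set $X_0\subseteq X$, and let $\chi\in\tp(c/\ov A)$. Then there is a $G$-equivariant map $\iota:X_0\to\ov F$ with $\FC\models\chi(\iota(c))$.
\item If $F$ is $\kappa$-saturated, where $\kappa>|X|+|T|$, then there is a $G$-equivariant elementary map $\iota:X\to\ov F$ which is the identity on $\ov A$.
\end{enumerate}
\end{lemma}

\begin{proof}
After moving $X$ and the action by an automorphism over $\ov A$, we may assume that $X$ is independent from $\ov F$ over $\ov A$. By Fact \ref{fact:galois}(3), the actions of $G$ on $X$ and on $\ov F$ extend to an action on $Y:=\dcl(X\cup\ov F)$ by elementary permutations. Let $D$ be its set of fixed points. Then $D$ is definably closed and $D\cap\ov F=F$, so $D$ is a regular extension of $F$.

For $x\in X$ choose $a_x\in\ov F$ with the same stabilizer as $x$. The finite set
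$$\{(\sigma(a_x),\sigma*x)\;:\;\sigma\in G\}$$
is $G$-invariant and is the graph of a function. Its code $d_x$ therefore lies in $D$, and there is a $\emptyset$-definable partial function $h_x$ with $h_x(d_x,\sigma(a_x))=\sigma*x$ for all $\sigma\in G$. Thus $d:=(d_x)_{x\in X}$ satisfies the equations
\begin{equation}\label{eq:equiv}
h_x(z_x,\sigma(a_x))=h_{\sigma*x}(z_{\sigma*x},a_{\sigma*x})\qquad(x\in X,\ \sigma\in G),
\end{equation}
which are understood to assert that both sides are defined. Suppose that elements $d'_x\in F$ satisfy these equations for $x$ in some invariant subset of $X$. On this subset put $\iota(x):=h_x(d'_x,a_x)\in\ov F$. Since $G$ fixes $d'_x$, we have
$$\sigma(\iota(x))=h_x(d'_x,\sigma(a_x))=\iota(\sigma*x),$$
so $\iota$ is equivariant.

(1) There are only finitely many distinct equations \eqref{eq:equiv} with $x\in X_0$. Their conjunction with $\chi\big((h_x(z_x,a_x))_{x\in X_0}\big)$ belongs to $\tp(d/\ov F)$. By Fact \ref{fact:galois}(2), it is implied by a formula of the stationary type $\tp(d/F)$. Since $F$ is PAC, it has a solution $d'$ in $F$, and this gives $\iota$.

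(2) Choose $A\subseteq F_0\subseteq F$ with $|F_0|<\kappa$ and $F_0=F\cap\ov{F_0}$, such that $\ov{F_0}$ contains all the elements $\sigma(a_x)$. Then $D$ is regular over $F_0$, so $\tp(d/F_0)\vdash\tp(d/\ov{F_0})$. The type $\tp(d/F_0)$ is finitely satisfiable in $F$. By quantifier elimination and saturation, it has a realization $d'$ in $F$. Now $d'$ and $d$ have the same type over $\ov{F_0}$. Hence $d'$ satisfies \eqref{eq:equiv}, and $(\iota(x))_{x\in X}$ has the same type as $(x)_{x\in X}$ over $\ov{F_0}\supseteq\ov A$.
\end{proof}

\begin{prop}\label{prop:sat}
Assume that
\begin{itemize}
\item $\kappa>|T|$, and $E$, $F$, $S(E)$, $S(F)$ are $\kappa$-saturated,
\item $E$ and $F$ are regular extensions of $k$, and $|k|<\kappa$.
\end{itemize}
Then, for every $n\geqslant0$:
\begin{enumerate}
\item if $E\To_{n+1}F$ over $k$, then $S(E)\To_nS(F)$ over $S(k)$;
\item if $E$ and $F$ are PAC, then the converse holds as well.
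\end{enumerate}
\end{prop}

\begin{proof}
We prove each part by induction on $n$, for all triples $(E,F,k)$ at once. We are free to replace $E$ by $\Phi(E)$ for $\Phi\in\aut(\FC/\ov k)$, since this changes neither the isomorphism type of $E$ over $k$ nor that of $S(E)$ over $S(k)$. For a finite tuple $a$ in $E$, put $k_a:=E\cap\acl(k,a)$. Both extensions $k\subseteq k_a\subseteq E$ are regular, and $\ov{k_a}$ and $S(k_a)$ have size less than $\kappa$.

(1) For $n=0$ the conclusion holds because $S(k)$ is a common substructure of $S(E)$ and $S(F)$. Let $n\geqslant1$, and let $u$ be a finite tuple in $S(E)$. The subgroups occurring in $u$ are the stabilizers of finitely many elements of $\ov E$, and these are algebraic over a finite tuple $a$ in $E$. So $u$ lies in $S(k_a)$.

By Remark \ref{rem:blocks}(2) and quantifier elimination, there is $\Phi\in\aut(\FC/k)$ with $\Phi(k_a)\subseteq F$ and $(F,\Phi(k_a))\To_n(E,k_a)$. As $k_a$ is regular over $k$, some $\tau\in\aut(\FC/k_a)$ agrees with $\Phi$ on $\ov k$. Moving $E$, $a$ and $u$ by $\Phi\tau^{-1}$, we may assume that $k_a\subseteq F$ and $F\To_nE$ over $k_a$. By Lemma \ref{lem:basic}(2), $F$ is regular over $k_a$. The induction hypothesis for $(F,E,k_a)$ gives $S(F)\To_{n-1}S(E)$ over $S(k_a)$. In particular $(S(F),u)\To_{n-1}(S(E),u)$ over $S(k)$, and Remark \ref{rem:blocks}(1) applies.

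(2) The case $n=0$ is Lemma \ref{lem:basic}(1). Let $n\geqslant1$, assume that $S(E)\To_nS(F)$ over $S(k)$, and let $a$ be a finite tuple in $E$. By Remark \ref{rem:blocks}(2), there is an embedding $f:S(k_a)\to S(F)$ over $S(k)$ such that
$$\big(S(F),f(S(k_a))\big)\To_{n-1}\big(S(E),S(k_a)\big).$$
By Fact \ref{fact:dual}, $f$ comes from an epimorphism $\pi:\CG(F)\to\CG(k_a)$ which commutes with the restrictions to $\CG(k)$. Let $\CG(F)$ act on $X=\ov{k_a}$ through $\pi$. Lemma \ref{lem:emb}(2), with $A=k$, gives $\Phi\in\aut(\FC/\ov k)$ such that $\Phi(\ov{k_a})\subseteq\ov F$ and
$$\sigma(\Phi(x))=\Phi(\pi(\sigma)(x))\qquad(\sigma\in\CG(F),\ x\in\ov{k_a}).$$
In particular $\Phi(k_a)\subseteq F$. Moving $E$ and $a$ by $\Phi$, we may assume that $k_a\subseteq F$ and that $\pi$ is the restriction map. Since $\pi$ is onto, $F$ is regular over $k_a$, and now $S(F)\To_{n-1}S(E)$ over $S(k_a)$. The induction hypothesis for $(F,E,k_a)$ gives $F\To_nE$ over $k_a$. Hence $(F,a)\To_n(E,a)$ over $k$, and Remark \ref{rem:blocks}(1) yields $E\To_{n+1}F$ over $k$.
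\end{proof}

\section{Primitive elements and ultrapowers}\label{sec:prim}
Say that a sort $J$ \emph{generates} an open normal subgroup $N$ of $\CG(E)$ if $N$ is an intersection of stabilizers of elements of $J(\ov E)$. Equivalently, $\CG(E)/N$ acts faithfully on the elements of $J(\ov E)$ fixed by $N$. In these terms, an isomorphism $\varphi:\CG(F)\to\CG(E)$ is \emph{sorted} (Definition 5.2 in \cite{DHL}) if $N$ and $\varphi^{-1}(N)$ are always generated by the same sorts. We first observe that (S) is automatic.

\begin{prop}\label{prop:sorted}
Let $E$ and $F$ be PAC structures containing $A$. Every continuous isomorphism $\varphi:\CG(F)\to\CG(E)$ commuting with the restrictions to $\CG(A)$ is sorted.
\end{prop}

\begin{proof}
Let $\CG(F)$ act on $X=\ov E$ through $\varphi$, and let $x\in J(\ov E)$ have stabilizer $H\leqslant\CG(E)$. Apply Lemma \ref{lem:emb}(1) to the orbit of $x$ and the formula saying that its elements are distinct. The resulting map $\iota$ is injective and equivariant, so $\iota(x)\in J(\ov F)$ has stabilizer $\varphi^{-1}(H)$. The same argument applies to $\varphi^{-1}$.
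\end{proof}

To replace isomorphism of groups by elementary equivalence of complete systems, we need a uniform statement. The device of letting a finite group permute a Morley sequence is borrowed from the proofs of projectivity in \cite{Hr2} and \cite{H2}.

\begin{prop}\label{prop:onesort}
Let $F$ be PAC, and let $p$ be a non-algebraic stationary type over $F$ in a sort $J$. Then every open subgroup $H$ of $\CG(F)$ is the stabilizer of an element of $J(\ov F)$.
\end{prop}

\begin{proof}
Take $F$-independent realizations $b_{gH}$ of $p$, indexed by the cosets $gH\in\CG(F)/H$. They are distinct and lie outside $\ov F$. Their joint type over $F$ is stationary and is invariant under permutations of the variables. Hence the rule $\sigma*b_{gH}:=b_{\sigma gH}$, together with the natural action on $\ov F$, defines an action by elementary permutations. Apply Lemma \ref{lem:emb}(1), with $A=F$, to the set of all $b_{gH}$ and the formula saying that they are distinct. Then $\iota(b_H)$ has stabilizer $H$.
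\end{proof}

Let $\CU$ be an ultrafilter. Ultrapowers of many-sorted structures are taken sort by sort. We fix a small $M\preceq\FC$ containing the structures under discussion, and we embed $M^{\CU}$ elementarily into $\FC$ over $M$. Then $F\preceq F^{\CU}$, and $\acl(F^{\CU})\subseteq(\ov F)^{\CU}$ by \L o\'s's theorem. The next lemma fails for general definably closed structures, by Example 5.8 in \cite{DHL}.

\begin{lemma}\label{lem:ultra}
Let $F$ be PAC, and assume that there is a non-algebraic stationary type over $F$. Then $S(F^{\CU})$ is isomorphic to $S(F)^{\CU}$ over $S(F)$.
\end{lemma}

\begin{proof}
Put $G=\CG(F)$. The abstract group $G^{\CU}$ acts coordinatewise on $(\ov F)^{\CU}$. By \L o\'s's theorem, it acts by elementary permutations and its fixed set is $F^{\CU}$. Restriction gives a homomorphism
$$j:G^{\CU}\to\CG(F^{\CU}),$$
whose image is dense by Fact \ref{fact:galois}(1).

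Let $N$ be an open normal subgroup of $\CG(F^{\CU})$ of index $m$. It is the stabilizer of some $(a_i)/\CU$ with $a_i\in\ov F$. If $N_i\leqslant G$ is the stabilizer of $a_i$, then $j^{-1}(N)=\prod_{\CU}N_i$. By density, $j$ induces an isomorphism $G^{\CU}/j^{-1}(N)\to\CG(F^{\CU})/N$. So $N_i$ is open and normal of index $m$ for $\CU$-almost all $i$, and the preimage of a coset $gN$ has the form $\prod_{\CU}g_iN_i$. Define
$$\Theta:S(F^{\CU})\to S(F)^{\CU},\qquad\Theta(gN):=(g_iN_i)/\CU.$$
By density, $j^{-1}$ preserves and reflects inclusions between clopen sets. Together with the above isomorphism of quotients, this shows that $\Theta$ is an embedding.

To see that $\Theta$ is onto, let $N_i$ be open normal subgroups of $G$ of index at most $m$. By Proposition \ref{prop:onesort}, they are the stabilizers of elements $a_i\in\ov F$ of a single sort. So $a:=(a_i)/\CU$ is an element of $(\ov F)^{\CU}$. The orbit of $a_i$ has at most $m$ elements, so its code is an element of $F$ from one of finitely many sorts. Hence $a$ belongs to a finite set coded in $F^{\CU}$, and $a\in\acl(F^{\CU})$. The stabilizer $N$ of $a$ in $\CG(F^{\CU})$ is open, and $j^{-1}(N)=\prod_{\CU}N_i$. This preimage is normal, so $N$ is normal by density. The cosets of $N$ are mapped onto the elements of the form $(g_iN_i)/\CU$.

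Finally, let $gN\in S(F)$, with $N$ the stabilizer of $b\in\ov F$. The restriction of $j((\sigma_i)/\CU)$ to $\ov F$ lies in $gN$ exactly when $\sigma_i(b)=g(b)$, that is $\sigma_i\in gN$, for $\CU$-almost all $i$. So $\Theta$ restricts to the diagonal map on $S(F)$.
\end{proof}

\section{The case of non-saturated PAC structures}\label{sec:main}
An ultrapower of a PAC structure need not be PAC, so Proposition \ref{prop:sat}(2) is not always available. For two blocks of quantifiers we argue directly. The point is that if a formula has no solution in a PAC structure, then a finite quotient of the Galois group is responsible.

\begin{prop}\label{prop:two}
Let $E$ and $F$ be PAC structures, both regular over $k$. If $S(E)\To_1S(F)$ over $S(k)$, then $E\To_2F$ over $k$.
\end{prop}

\begin{proof}
Let $\varphi_1(x_1,y),\dots,\varphi_s(x_s,y)$ be quantifier-free formulas over $k$, and let $b$ be a tuple in $E$ such that no $\varphi_l(x_l,b)$ has a solution in $E$. It is enough to find $b'$ in $F$ such that no $\varphi_l(x_l,b')$ has a solution in $F$.

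\smallskip\noindent\textbf{Part A.}
For each $l$, the set
$$\{\varphi_l(x_l,b)\}\cup\{\psi(x_l,c)\leftrightarrow\psi(x_l,\sigma(c))\;:\;\psi\in\CL,\ c\text{ a tuple in }\ov E,\ \sigma\in\CG(E)\}$$
is inconsistent. Indeed, a realization would have a $\CG(E)$-invariant type over $\ov E$, hence a stationary type over $E$, and $\varphi_l(x_l,b)$ would have a solution in $E$.

By compactness, we find a finite $\CG(E)$-invariant set $X_0\subseteq\ov E$ containing the coordinates of $b$, an enumeration $c$ of $X_0$, and finite sets of formulas $\Delta_l$ such that
\begin{equation}\label{eq:chi}
\FC\models\bigwedge_{l\leqslant s}\forall x_l\Big(\varphi_l(x_l,b)\rightarrow\bigvee_{\psi\in\Delta_l}\bigvee_{g\in\Gamma}\neg\big(\psi(x_l,c)\leftrightarrow\psi(x_l,g(c))\big)\Big).
\end{equation}
Here $\Gamma$ is the finite group of permutations of $X_0$ induced by $\CG(E)$. The tuples $b$ and $g(c)$ consist of coordinates of $c$, so \eqref{eq:chi} has the form $\FC\models\chi(c)$ for a formula $\chi$ over $k$.

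\smallskip\noindent\textbf{Part B.}
Let $\alpha:\CG(E)\to\Gamma$ be the natural epimorphism. The group $R:=\res(\ker\alpha)$ is open and normal in $\CG(k)$, and restriction induces an epimorphism $\rho:\Gamma\to\CG(k)/R$. If $g\in\Gamma$ and $\tau\in\CG(k)$ satisfy $\rho(g)=\tau R$, then a single element of $\CG(E)$ induces both $g$ and $\tau$: take any lift of $g$ and correct it by an element of $\ker\alpha$.

Consider the following existential sentence with parameters $\rho(g)\in S(k)$: there are distinct elements $u_g$ ($g\in\Gamma$) of the $|\Gamma|$-th sort such that $P(u_g,u_h,u_{gh})$ and $C(u_g,\rho(g))$ for all $g,h\in\Gamma$. It holds in $S(E)$, with $u_g=\alpha^{-1}(g)$, and therefore in $S(F)$. The witnesses in $S(F)$ are $|\Gamma|$ distinct cosets of one open normal subgroup of index at most $|\Gamma|$. So they are the fibres of a continuous epimorphism $\beta:\CG(F)\to\Gamma$, and $\rho(\beta(\sigma))=\res(\sigma)R$ for all $\sigma\in\CG(F)$.

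\smallskip\noindent\textbf{Part C.}
Let $\sigma\in\CG(F)$ act on $X:=X_0\cup\ov k$ as $\beta(\sigma)$ on $X_0$ and as $\res(\sigma)$ on $\ov k$. By Part B, these two maps are restrictions of one element of $\CG(E)$. So the action is well defined, and it is by elementary permutations. Lemma \ref{lem:emb}(1), with $A=k$, gives an equivariant $\iota:X_0\to\ov F$ with $\FC\models\chi(\iota(c))$. The tuple $b':=\iota(b)$ is fixed by $\CG(F)$, so it lies in $F$.

Suppose that a tuple $t$ in $F$ satisfies $\varphi_l(x_l,b')$. By $\chi(\iota(c))$, there is $g\in\Gamma$ such that $(t,\iota(c))$ and $(t,\iota(g(c)))$ have different types. But $g=\beta(\sigma)$ for some $\sigma\in\CG(F)$, and $\sigma$ maps the first tuple to the second. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:transfer}
If $E$ is elementarily PAC and $F\To_2E$ over $\emptyset$, then $F$ is elementarily PAC.
\end{lemma}

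\begin{proof}
Let $F'\equiv F$, and let $E'\succeq E$ be $(|F'|+|T|)^+$-saturated. Then $E'$ is PAC and $F'\To_2E'$. By Remark \ref{rem:blocks}(2), after moving $F'$ by an automorphism of $\FC$, we may assume that $F'$ is an existentially closed substructure of $E'$. A stationary type over $F'$ is finitely satisfiable in $E'$ by Lemma \ref{lem:basic}(1), and hence in $F'$.
\end{proof}

\begin{theorem}[Elementary Equivalence Theorem, sharp form]\label{thm:main}
Assume that $E$ and $F$ are PAC structures, both regular over $k$. For $n\geqslant0$, consider the conditions
\begin{itemize}
\item[$(\mathrm a_n)$] $E\To_{n+1}F$ over $k$,
\item[$(\mathrm b_n)$] $S(E)\To_nS(F)$ over $S(k)$.
\end{itemize}
Then:
\begin{enumerate}
\item $(\mathrm a_n)$ implies $(\mathrm b_n)$ for every $n$;
\item $(\mathrm b_n)$ implies $(\mathrm a_n)$ for $n\leqslant1$;
\item if at least one of $E$, $F$ is elementarily PAC, then $(\mathrm b_n)$ implies $(\mathrm a_n)$ for every $n$, and so
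$$E\equiv_kF\iff S(E)\equiv_{S(k)}S(F).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) is Lemma \ref{lem:basic}(1) and Proposition \ref{prop:two}. If $E=F=k$, there is nothing more to prove. Otherwise, an element of $(E\cup F)\setminus k$ has a non-algebraic stationary type over $k$. Its non-forking extensions to $E$ and to $F$ show that Lemma \ref{lem:ultra} applies to both structures.

Let $\kappa=(|k|+|T|)^+$. By Theorems 6.1.4 and 6.1.8 in \cite{CK}, there is an ultrafilter $\CU$ such that the $\CU$-ultrapower of every structure in a language of size less than $\kappa$ is $\kappa$-saturated. Then $E^{\CU}$ and $F^{\CU}$ are $\kappa$-saturated and regular over $k$. By Lemma \ref{lem:ultra}, $S(E^{\CU})$ and $S(F^{\CU})$ are $\kappa$-saturated elementary extensions of $S(E)$ and $S(F)$. So neither $(\mathrm a_n)$ nor $(\mathrm b_n)$ is affected by passing to the ultrapowers, and (1) follows from Proposition \ref{prop:sat}(1).

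For (3), we may assume $(\mathrm b_n)$ with $n\geqslant2$. As $\Sigma_1\cup\Pi_1\subseteq\Sigma_n$, the systems $S(E)$ and $S(F)$ satisfy the same existential sentences over $S(k)$. By (2), $E\To_2F$ and $F\To_2E$. By Lemma \ref{lem:transfer}, both structures are elementarily PAC. Hence $E^{\CU}$ and $F^{\CU}$ are PAC, and Proposition \ref{prop:sat}(2) gives $(\mathrm a_n)$.
\end{proof}

The next corollary contains Theorem 5.11 in \cite{DHL} and answers Question 3.10 there.

\begin{cor}\label{cor:eets}
Let $K\subseteq L\subseteq E$ and $K\subseteq L'\subseteq F$ be small and definably closed. Assume that
\begin{itemize}
\item $E$ and $F$ are PAC,
\item $\Phi_0\in\aut(\FC/K)$ maps $L$ onto $L'$,
\item $\varphi$ is any continuous isomorphism making the following diagram commute:
$$\xymatrix@C=6em{
\CG(F)\ar[r]^{\varphi}\ar[d]_{\res}&\CG(E)\ar[d]^{\res}\\
\CG(L')\ar[r]_{\sigma\mapsto\Phi_0^{-1}\sigma\Phi_0}&\CG(L).}$$
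\end{itemize}
Then $E$ and $F$ satisfy the same $\Sigma_2$-sentences over $K$. If one of them is elementarily PAC, in particular if PAC is a first order property, then $E\equiv_KF$.
\end{cor}

\begin{proof}
Replacing $E$ by $\Phi_0(E)$, we may assume that $L=L'$ and $\Phi_0=\id$. Then $\CG(E)$ and $\CG(F)$ have the same image in $\CG(L)$. The fixed set of this image is $k:=E\cap\ov L=F\cap\ov L$. So $E$ and $F$ are regular over $k\supseteq K$, and $\varphi$ induces an isomorphism $S(E)\to S(F)$ over $S(k)$. Apply Theorem \ref{thm:main} in both directions.
\end{proof}

We also obtain the criterion of \cite{CDM}, with the same complete systems as for fields.

\begin{cor}\label{cor:cdm}
Let $E$ and $F$ be PAC structures containing $K$, one of which is elementarily PAC.
\begin{enumerate}
\item $E\equiv_KF$ if and only if there is $\Phi\in\aut(\FC/K)$ such that $\Phi(E)\cap\ov K=F\cap\ov K=:k$ and $S(\Phi(E))\equiv_{S(k)}S(F)$.
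\item If $E\subseteq F$, then $E\preceq F$ if and only if $F$ is regular over $E$ and $S(E)\preceq S(F)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Sufficiency follows from Theorem \ref{thm:main}(3). If $E\equiv_KF$, then there are $F^*\succeq F$ and $\Phi\in\aut(\FC/K)$ with $\Phi(E)\preceq F^*$. Elementary extensions are regular, so both $\Phi(E)$ and $F$ meet $\ov K$ in $k:=F^*\cap\ov K$. Moreover $\Phi(E)\equiv_kF$, and Theorem \ref{thm:main}(1) applies.

(2) Use Lemma \ref{lem:basic}(2), and Theorem \ref{thm:main} with $k=E$.
\end{proof}

\section{A strongly minimal counterexample}\label{sec:counter}
We now show that the bound $n\leqslant1$ in Theorem \ref{thm:main}(2) is optimal.

\begin{theorem}\label{thm:counter}
There is a strongly minimal theory $T_0$ in a finite language such that, for $T=(T_0^{\eq})^m$, there are $\Sigma_3$-sentences $\theta_1,\theta_2,\dots$ without parameters, a countable PAC structure $E$, and countable PAC structures $E_I\supseteq E$ for $I\subseteq\{1,2,\dots\}$, with the following properties:
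\begin{itemize}
\item $\CG(E)\cong\hat{\BZ}$, and every restriction $\CG(E_I)\to\CG(E)$ is a sorted isomorphism,
\item $E$ satisfies no $\theta_r$, and $E_I\models\theta_r$ if and only if $r\in I$.
\end{itemize}
\end{theorem}

We start from Hrushovski's strongly minimal set without the definable multiplicity property (\cite{Hr1}, see also \cite{HH}), which is a double cover $D_1$ of a vector space with a lift of one translation. It makes a copy of $\BZ$ definable in our PAC structures. We add a second double cover $D_2$, with no structure on it, which lets each vector code a subset of $\BZ$. This imitates the way in which an element $t$ of a pseudofinite field codes the set of those $a$ for which $t+a$ is a square (as in \cite{Ch2}).

Let $V$ be a $\BQ$-vector space with a distinguished vector $e\neq0$. The structure $N_V$ has universe $V\times\BF_2\times\BF_2$. It has one ternary and three binary relations, given on elements $(v,i,j)$, $(v',i',j')$, $(v'',i'',j'')$ by
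$$v+v'=v'',\qquad(v',i')=(v,i),\qquad(v',j')=(v,j),\qquad(v',i')=(v+e,i).$$
The set $V$, the set $D_1$ of pairs $(v,i)$ and the set $D_2$ of pairs $(v,j)$ are imaginary sorts. Addition on $V$ and the vector $e$ are $\emptyset$-definable.

Let $T_0$ say that $V$ is a $\BQ$-vector space, $e\neq0$, the maps $D_1\to V$ and $D_2\to V$ are two-to-one and onto, the universe is their fibre product, and the last relation comes from a permutation of $D_1$ lifting the translation by $e$. Every model of $T_0$ is isomorphic to some $N_V$. To see this, label the fibres of $D_2$ arbitrarily, label one fibre of $D_1$ over each coset of $\BZ e$, and propagate the labels by the permutation. So $T_0$ is uncountably categorical and complete. The automorphisms of $N_V$ are the maps
$$(v,i,j)\mapsto(\lambda(v),\ i+\alpha(v),\ j+\beta(v)),$$
where $\lambda$ is a linear automorphism of $V$ fixing $e$, the function $\alpha:V\to\BF_2$ is constant on cosets of $\BZ e$, and $\beta:V\to\BF_2$ is an arbitrary function. We write $\sigma=(\lambda,\alpha,\beta)$.

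Write the monster model of $T_0$ as $N_{\mathbb V}$, and let $W\ni e$ be a small subspace of $\mathbb V$. The automorphisms fixing $N_W$ pointwise act transitively on its complement. Hence a subset of the universe definable over $N_W$ is small or has small complement, so it is finite or cofinite. Thus $T_0$ is strongly minimal. Also, $N_W$ is infinite and algebraically closed in the home sort, so $N_W\preceq N_{\mathbb V}$. All vector spaces below are subspaces of $\mathbb V$ containing $e$.

For an automorphism $\sigma=(\lambda,\alpha,\beta)$ of $N_V$, let $\Fix(\sigma)$ be its set of fixed points in $N_V^{\eq}$. This is a definably closed substructure of $\FC$. For $v\in V$, put
$$Z_\sigma(v):=\{m\in\BZ\;:\;\beta(v+me)=0\}.$$

\begin{lemma}\label{lem:generic}
Let $V_0\subseteq V$ be countable, with $V/V_0$ of infinite dimension. Every automorphism $\sigma_0$ of $N_{V_0}$ extends to an automorphism $\sigma=(\lambda,\alpha,\beta)$ of $N_V$ such that
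\begin{itemize}
\item[(a)] every stationary type in finitely many variables over a finite subset of $\Fix(\sigma)$ is realized in $\Fix(\sigma)$,
\item[(b)] $\lambda$ has an orbit of size $m$ for every $m\geqslant1$,
\item[(c)] for every $w\in V\setminus\BZ e$ there is $u\in V$ with $\lambda(u)=u$, $\alpha(u)=0$ and $\alpha(u+w)=1$,
\item[(d)] $Z_\sigma(v)$ is infinite for every $v\in V\setminus V_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $M_0=N_{V_0}$ and $M=N_V$. The extensions of $\sigma_0$ form a nonempty closed subset $\Omega$ of the Polish group $\aut(M)$. We split (a)--(d) into countably many open conditions and check that each is dense in $\Omega$. The Baire category theorem then finishes the proof. So fix $\sigma=(\lambda,\alpha,\beta)\in\Omega$ and a finite $B\subseteq M$. We must meet each condition by an automorphism which agrees with $\sigma$ on $M_0\cup B$.

(a) By $\omega$-stability, there are countably many pairs $(c,q)$, with $c$ a finite tuple in $M^{\eq}$ and $q$ a stationary type over $c$ in finitely many variables. The condition for $(c,q)$ is that the automorphism moves $c$ or fixes a realization of $q$ in $M^{\eq}$. We may assume that $\sigma(c)=c$.

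The model $M$ has infinite dimension over $M_0$. By strong minimality, $M^{\eq}$ realizes every type in finitely many variables over the union of $M_0$ and a finite subset of $M^{\eq}$. Let $t$ in $M^{\eq}$ realize the non-forking extension of $q$ to $M_0\cup B\cup\sigma(B)\cup c$. The global non-forking extension of $q$ is invariant over $c$. Hence the map which agrees with $\sigma$ on $M_0\cup B\cup c$ and fixes $t$ is elementary. It maps $M_0$ onto itself, so the saturation just noted lets us extend it, by back and forth, to an automorphism of $M^{\eq}$.

(b) Fix $m$. Choose $V_0\subseteq W\subseteq V$ with $\dim(W/V_0)$ finite and $B\subseteq N_W$. Choose $u_1,\dots,u_m\in V$ linearly independent over $W+\lambda(W)$. Both $W$ and $\lambda(W)$ have codimension $\aleph_0$ in $V$. So $\lambda|_W$ extends to a linear automorphism $\lambda'$ of $V$ permuting $u_1,\dots,u_m$ cyclically. Take $(\lambda',\alpha,\beta)$.

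(c) Fix $w$. Proceed as in (b), with $w\in W$ and $m=1$, and put $u=u_1$. The cosets $u+\BZ e$ and $u+w+\BZ e$ are distinct, and they are disjoint from $W$. Redefine $\alpha$ to be $0$ on the first and $1$ on the second.

(d) For $v\in V\setminus V_0$ and $m\in\BZ$, the condition is that $\beta(v+m'e)=0$ for some $m'>m$. Choose $m'>m$ such that no element of $B$ lies over $v+m'e$. This vector is not in $V_0$, so we may redefine $\beta$ to be $0$ at it.
\end{proof}

\begin{lemma}\label{lem:fix}
If $\sigma$ satisfies (a) and (b), then $\Fix(\sigma)$ is PAC. Its absolute Galois group is isomorphic to $\hat{\BZ}$ and is topologically generated by the restriction of $\sigma$.
\end{lemma}

\begin{proof}
Put $F=\Fix(\sigma)$. Let $q$ be a stationary type over $F$ in finitely many variables, and let $\varphi\in q$. By $\omega$-stability, $q$ contains a formula $\psi$ of Morley degree one and of the same Morley rank as $q$. The restriction of $q$ to the parameters of $\varphi$ and $\psi$ is stationary. By (a), $\varphi$ has a solution in $F$. So $F$ is PAC.

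We have $\ov F\subseteq N_V^{\eq}$, and $\sigma$ restricts to an element of $\CG(F)$ with fixed set $F$. By Fact \ref{fact:galois}(1), this element is a topological generator. A finite orbit of $\lambda$ is coded in $F$, so it is contained in $\ov F$. By (b), the procyclic group $\CG(F)$ has an open subgroup of every finite index. Hence it is isomorphic to $\hat{\BZ}$.
\end{proof}

We now define the sentences. The variables $u,v,w$ are of the sort $V$. Since $T$ eliminates quantifiers, the following are existential $\CL$-formulas:
\begin{itemize}
\item $\delta(v)$: there is an element of $D_2$ over $v$;
\item $\nu(w)$: there are $u$, an element of $D_1$ over $u$, and a code of a bijection from the fibre of $D_1$ over $u+w$ onto the fibre of $D_1$ over $0$.
\end{itemize}
The code belongs to the sort of two-element subsets of $D_1\times D_1$, and the fibres are computed in $\FC$. For $r\geqslant1$, let $\theta_r$ be the $\Sigma_3$-sentence
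$$\exists v\,\Big(\bigwedge_{0\leqslant m<r}\delta(v+me)\ \wedge\ \forall w\,\Big(\nu(w)\vee\neg\delta(v+w)\vee\bigvee_{0\leqslant m<r}w=me\Big)\Big).$$

\begin{lemma}\label{lem:theta}
Suppose that $\sigma=(\lambda,\alpha,\beta)$ satisfies (c) and that $\alpha(0)=1$. Then $\Fix(\sigma)\models\theta_r$ if and only if there is $v$ with $\lambda(v)=v$ and $Z_\sigma(v)=\{0,\dots,r-1\}$.
\end{lemma}

\begin{proof}
The vectors in $\Fix(\sigma)$ are those fixed by $\lambda$. They form a subspace containing $e$. Let $v$ be such a vector. The fibre of $D_1$ over $v$ meets $\Fix(\sigma)$ exactly when $\alpha(v)=0$. Likewise, $\Fix(\sigma)\models\delta(v)$ exactly when $\beta(v)=0$. A bijection between the fibres of $D_1$ over $v$ and over $0$ is $\sigma$-invariant exactly when $\alpha(v)=\alpha(0)=1$.

So, for $w$ fixed by $\lambda$, the formula $\nu(w)$ holds in $\Fix(\sigma)$ if and only if some $u$ fixed by $\lambda$ has $\alpha(u)=0$ and $\alpha(u+w)=1$. For $w\in\BZ e$ there is no such $u$, as $\alpha$ is constant on cosets of $\BZ e$. For $w\notin\BZ e$ there is one, by (c). Therefore $\neg\nu$ defines $\BZ e$ in $\Fix(\sigma)$, and the lemma follows.
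\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Apply Lemma \ref{lem:generic} to $V_0=\BQ e$ and $\sigma_0=(\id,1,1)$. We obtain a countable space $V$ and an automorphism $\sigma=(\lambda,\alpha,\beta)$ of $N_V$. Put $E=\Fix(\sigma)$. Every set $Z_\sigma(v)$ is empty or infinite. By Lemma \ref{lem:theta}, $E$ satisfies no $\theta_r$.

Given $I$, let $V'=V\oplus\bigoplus_{r\in I}\BQ v_r$. Extend $\sigma$ to $N_{V'}$ as follows. The map $\lambda$ fixes each $v_r$. On $V'\setminus V$, the function $\alpha$ equals $1$, and $\beta$ vanishes exactly at the vectors $v_r+me$ with $r\in I$ and $0\leqslant m<r$. Apply Lemma \ref{lem:generic} to this automorphism of $N_{V'}$, call the result $\sigma_I$, and put $E_I=\Fix(\sigma_I)\supseteq E$.

By the construction and (d), the set $Z_{\sigma_I}(v)$ is finite and nonempty only if $v\in v_r+\BZ e$ for some $r\in I$, and then it has $r$ elements. For $r\in I$, the vector $v_r$ is fixed and $Z_{\sigma_I}(v_r)=\{0,\dots,r-1\}$. By Lemma \ref{lem:theta}, $E_I\models\theta_r$ if and only if $r\in I$.

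By Lemma \ref{lem:fix}, $E$ and $E_I$ are PAC, with absolute Galois groups isomorphic to $\hat{\BZ}$. The restriction $\CG(E_I)\to\CG(E)$ sends the generator given by $\sigma_I$ to the generator given by $\sigma$, so it is an isomorphism. It is sorted by Proposition \ref{prop:sorted}, with $A=E$.
\end{proof}

\begin{remark}
Take $k=E$. Every $E_I$ is regular over $k$, and $S(E_I)=S(k)$. So the pair $(E_I,E_{I'})$ satisfies $(\mathrm b_n)$ for all $n$, while $(\mathrm a_2)$ fails whenever $I\not\subseteq I'$. In particular, (FO) cannot simply be deleted from Theorem 5.11 or from Corollary 5.13 in \cite{DHL}. By (a), all the structures $E_I$ realize the stationary types over their finite subsets. Hence this weak form of saturation cannot replace the $|T|^+$-PAC assumption in Corollary 3.7 in \cite{DHL} either.
\end{remark}

\end{document}
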